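\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\clp}{\mathcal P}
\newcommand{\clh}{\mathcal H}
\newcommand{\clk}{\mathcal K}
\newcommand{\cli}{\mathcal I}
\newcommand{\clj}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Empirical Measure Large Deviations for Reinforced Chains\\ with Discontinuous Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

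\begin{document}
\maketitle

\begin{abstract}
Consider a reinforced chain on a finite set whose next step is drawn from a kernel $G(L^n)$, where $L^n$ is the empirical measure of the past. We allow $G$ to be nonlinear and to jump across finitely many intersecting hyperplanes with arbitrary real slopes. Under ellipticity and a condition at the boundary, we prove a large deviation principle for $\{L^n\}$ and for its sample paths. The rate function is the value of a discounted control problem, whose running cost is the Donsker--Varadhan functional off the hyperplanes. Flatness of the interfaces cannot be dropped. We construct a three-colour urn, with a strictly positive urn function that is constant on each of three semialgebraic regions, for which no large deviation principle holds. Both results are arithmetic in nature: the first rests on almost periodicity of sign patterns on a lattice, and the second on the sparseness of the solutions of Pell's equation.
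\end{abstract}

\section{Introduction}

Many reinforced systems act on their history through a comparison. A customer adopts the technology that is currently ahead \cite{DEK}, a player makes a noisy best response to the record of past play, and a greedy sampler favours its least visited neighbour. Such a system is a sequence $\{X_n\}$ in $\Delta^o=\{1,\dots,d\}$ with
\begin{equation}\label{eq:model}
L^n=\frac1n\sum_{i=0}^{n-1}\delta_{X_i},\qquad P(X_n=y\mid X_0,\dots,X_{n-1})=G(L^n)(X_{n-1},y),
\end{equation}
where $m\mapsto G(m)$ is discontinuous. Discontinuous rules already appear in the strong law of Hill, Lane and Sudderth \cite{HLS}. This paper asks when they obey a large deviation principle (LDP).

If $G$ is a constant irreducible kernel $Q$, the theorem of Donsker and Varadhan \cite{DV} gives an LDP with rate function
\begin{equation}\label{eq:DV}
I_Q(v)=\inf\{R(\mu\,\|\,v\otimes Q):\ \mu\in\clp(\Delta^o\times\Delta^o)\text{ has both marginals equal to }v\}.
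\end{equation}
Budhiraja and Waterbury \cite{BW} treated $G(m)(x,\cdot)=mQ$ with $Q$ strictly positive. They found that the rate function becomes an infinite horizon discounted cost, and they raised the problem of nonlinear reinforcement. The LDP was later obtained for affine $G$ by Budhiraja, Waterbury and Zoubouloglou \cite{BWZ}, and for affine jump rates by Budhiraja and Coghi \cite{BC}. Franchini \cite{F1,F2} proved it for urns that depend continuously on one scalar statistic. The kernel is continuous in all of these works.

For Markov processes with discontinuous statistics, Dupuis, Ellis and Weiss \cite{DEW} gave a general upper bound, which need not be sharp. Explicit rates are known for a random walk with one flat interface \cite{DE92} and for particular queueing policies, such as the one in \cite{DLW}. For general queueing models with intersecting interfaces, Dupuis and Ellis \cite{DE95} constructed a local cost by subadditivity, and Ignatiouk-Robert \cite{IR} completed the passage to a global LDP. The subadditive method repeats a path after translating it by a lattice vector that preserves the interfaces. Enough such vectors exist only when the interfaces are flat and rational. Rational approximation is not an immediate remedy, because tilting a hyperplane changes the kernel by order one on a set where the chain may spend most of its time.

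We show that rationality is unnecessary and that flatness cannot be dispensed with. Theorem \ref{thm:main} gives the LDP for nonlinear kernels with any finite number of flat interfaces of arbitrary slope. Theorem \ref{thm:counter} shows that the LDP can fail as soon as algebraic curves are admitted as interfaces, even with three states and all transition probabilities positive. In that example no rate function exists at all.

A few words on the proofs. The idea of defining a local cost as a limit and realizing it by repetition is due to \cite{DE95}. Cutting and rejoining trajectories has also been used for the elephant random walk by Fatras \cite{Fa}. By Bohr's almost periodicity, any finite piece of our environment recurs along the interface, but the gaps between recurrences may be far longer than the piece. The main new step, Lemma \ref{lem:pattern}, gives a bound on the gaps that is \emph{independent of the size of the piece}. The price is that we must ignore the points whose distance from an interface lies in a certain window, and a pigeonhole argument finds a window that is rarely visited. Between curved interfaces, a favourable lattice configuration can be present at some scales and absent at others, and this produces the counterexample.

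Our hypotheses leave out transition probabilities that vanish at the boundary, which \cite{BWZ} permits in the affine case. They also leave out dependence on the set of visited sites, as for the once-reinforced walks of \cite{HLX}. Where several interfaces meet, we identify the local cost as a limit and do not claim a closed form.

\subsection{Notation}
We regard $\clp=\clp(\Delta^o)$ as the simplex in $\RR^d$, with unit vectors $e_x$. Distances refer to the $\ell^1$ norm $\|\cdot\|$. For $z\in\RR^d_+\setminus\{0\}$ put $\hat z=z/\|z\|$, and note that $\|\hat z-\hat z'\|\le 2\|z-z'\|/\|z\|$. Relative entropy is denoted by $R(\cdot\|\cdot)$, and $\sgn$ takes values in $\{-1,0,1\}$. All LDPs have speed $n$ and lower semicontinuous rate functions.

\subsection{Description of the Model}
Fix an irreducible $0$--$1$ matrix $A$ on $\Delta^o$. A \emph{walk} is a sequence $y_0,\dots,y_r$ with $A(y_{j-1},y_j)=1$ for all $j$, and its \emph{count} is $e_{y_1}+\dots+e_{y_r}$. Let $g_1,\dots,g_s$ be the counts of the simple cycles. They generate a lattice $\Lambda\subset\ZZ^d$, a closed convex cone $C$ and a linear space $E$. Let $C^\circ$ be the interior of $C$ in $E$, and let $\clp_A=C\cap\clp$. When all entries of $A$ equal one, which we write as $A\equiv1$, we have $\Lambda=\ZZ^d$, $C=\RR_+^d$ and $\clp_A=\clp$.

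Fix vectors $a_1,\dots,a_k\in\RR^d$, normalized by $\max_x|a_i(x)|=1$. Set $\sigma_i(z)=\sgn(a_i\cdot z)$, $\sigma=(\sigma_1,\dots,\sigma_k)$, and
\[
H_i=\{z\in E: a_i\cdot z=0\},\qquad V_i=\operatorname{span}(H_i\cap\Lambda),\qquad \clh=\{H_i,V_i: i\le k\}.
\]
For $z\in C$, let $F(z)$ be the intersection of $E$ with all members of $\clh$ that contain $z$. We consider \eqref{eq:model} with $X_0=x_0$ fixed and a map $G$ from $\clp$ to stochastic matrices that satisfies the following.

\begin{assumption}\label{as}
\begin{enumerate}[(a)]
\item For some $\delta\in(0,1)$ and all $m,x,y$, we have $\delta A(x,y)\le G(m)(x,y)\le A(x,y)$.
\item $G$ is uniformly continuous on each level set of $\sigma$ in $\clp$.
\item $F(m)\cap C^\circ\neq\emptyset$ for every $m\in\clp_A$.
\end{enumerate}
\end{assumption}

Part (b) allows separate values on the hyperplanes and on their intersections. Part (c) is automatic for $m\in C^\circ$, so it restricts only the way the interfaces meet the boundary. Write $\lambda=\log(1/\delta)$ and
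\[
\omega(r)=\sup\Big\{\Big|\log\frac{G(m)(x,y)}{G(m')(x,y)}\Big|:\ A(x,y)=1,\ \sigma(m)=\sigma(m'),\ \|m-m'\|\le r\Big\}.
\]
Then $\omega(r)\to0$ as $r\to0$.

With $N_n=nL^n$, the pairs $(N_n,X_{n-1})$ form a time-homogeneous Markov chain. It moves from $(z,x)$ to $(z+e_y,y)$ with probability $G(\hat z)(x,y)$. A \emph{state} is a pair $\xi=(z,x)$ that this chain visits with positive probability, and $z$ is its \emph{position}. Let $\Pi(\xi,\xi')$ be the probability that the chain started from $\xi$ visits $\xi'$.

\subsection{Statement of Results}
Let $m,v\in\clp_A$. Call a pair of states $(z,x),(z',x')$ \emph{$(\eps,T)$-admissible for $(m,v)$} if
\[
\|\hat z-m\|\le\eps,\qquad \|z'\|-\|z\|=T\le\eps\|z\|,\qquad \|z'-z-Tv\|\le\eps T.
\]
Taking the infimum over such pairs, define the local cost by
\begin{equation}\label{eq:ell}
\ell_\eps(m,v)=\liminf_{T\to\infty}\ \inf\Big\{-\frac1T\log\Pi(\xi,\xi')\Big\},\qquad \ell(m,v)=\sup_{\eps>0}\ell_\eps(m,v).
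\end{equation}
Lemma \ref{lem:ell} shows that $\ell$ is bounded and lower semicontinuous, and that $\ell(m,v)=I_{G(m)}(v)$ wherever $G$ is continuous.

For $m\in\clp$, let $\mathcal U(m)$ be the set of measurable $\eta:\RR_+\to\clp_A$ for which the solution of
\[
M(t)=m-\int_0^t\eta(s)\,ds+\int_0^tM(s)\,ds
\]
remains in $\clp_A$. Define, with $\inf\emptyset=\infty$,
\begin{equation}\label{eq:I}
I(m)=\inf_{\eta\in\mathcal U(m)}\int_0^\infty e^{-s}\,\ell(M(s),\eta(s))\,ds.
\end{equation}
Let $\clk$ be the set of absolutely continuous $\phi:[0,1]\to\RR^d$ with $\phi(0)=0$ and $\dot\phi\in\clp$ a.e. It is compact in the uniform norm. Let $\phi^n\in\clk$ interpolate linearly the values $\phi^n(j/n)=N_j/n$, where $N_0=0$. Put
\[
J(\phi)=\int_0^1\ell\big(\phi(t)/t,\dot\phi(t)\big)\,dt\quad\text{if }\dot\phi\in\clp_A\text{ a.e.},
\]
and $J(\phi)=\infty$ otherwise.

\begin{theorem}\label{thm:main}
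Under Assumption \ref{as}, the functions $J$ and $I$ have compact sublevel sets. The sequence $\{\phi^n\}$ satisfies the LDP in $\clk$ with rate function $J$, and $\{L^n\}$ satisfies the LDP in $\clp$ with rate function $I$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:upper} and \ref{thm:lower} below, the upper and lower exponential rates of a ball around $\phi$ both tend to $-J(\phi)$ as its radius shrinks. Hence $J$ is lower semicontinuous and the weak LDP holds \cite[Theorem 4.1.11]{DZ}. Since $\clk$ is compact, this is a full LDP with compact sublevel sets.

The contraction principle gives the LDP for $L^n=\phi^n(1)$, with rate $\inf\{J(\phi):\phi(1)=m\}$. To see that this is \eqref{eq:I}, put $\eta(s)=\dot\phi(e^{-s})$. The solution $M(t)=e^t(m-\int_0^te^{-s}\eta(s)ds)$ is bounded exactly when $\phi(1)=m$. In that case $M(s)=e^s\phi(e^{-s})\in\clp_A$, and the substitution $t=e^{-s}$ turns $J(\phi)$ into the integral in \eqref{eq:I}.
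\end{proof}

\begin{theorem}\label{thm:counter}
Let $d=3$. There is a map $K:\clp\to\clp$ taking three strictly positive values, each on a semialgebraic set, and constant near the boundary of $\clp$, with the following property. For the urn $G(m)(x,\cdot)=K(m)$, the sequence $\{L^n\}$ does not satisfy an LDP with any rate function.
\end{theorem}

The proof is in Section \ref{sec:counter}.

\begin{remark}
Three colours are needed in Theorem \ref{thm:counter}. A semialgebraic subset of an interval is a finite union of points and intervals, so for $d=2$ Theorem \ref{thm:main} applies to every such map.

There is also no natural class between the polyhedral and the semialgebraic sets to which Theorem \ref{thm:main} could extend. Marker, Peterzil and Pillay \cite{MPP} proved that every bounded semialgebraic set is definable from the semilinear sets together with any one semialgebraic set that is not semilinear. Thus every larger class of semialgebraic sets that is closed under first-order definitions contains the regions of Theorem \ref{thm:counter}.
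\end{remark}

\subsection{Examples}
\begin{example}
\begin{enumerate}[(a)]
\item With $k=0$, Theorem \ref{thm:main} covers every continuous $G$ satisfying Assumption \ref{as}(a). For $G(m)(x,\cdot)=mQ$ with $Q$ strictly positive, $\ell(m,v)=R(v\|mQ)$, and \eqref{eq:I} is the rate function of \cite{BW}.

\item If the $a_i$ are proportional to integer vectors, then $V_i=H_i$. Assumption \ref{as}(c) then holds whenever the hyperplanes share a point of $C^\circ$. For $A\equiv1$ this covers all positive rules based on the ranking of the visit counts. It also covers noisy best response to past play in a symmetric game with rational payoffs and a completely mixed symmetric equilibrium.

\item If $A\equiv1$, Assumption \ref{as}(c) holds for Lebesgue almost every choice of the hyperplanes. For such a choice each $V_i$ is $\{0\}$, and the forms $a_i$ and coordinate forms that vanish at any given $m$ are linearly independent. One can therefore move from $m$ into the open orthant without leaving $F(m)$.

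\item Let $S_n$ be a walk on $\ZZ^r$ with possible steps $s_1,\dots,s_d$, some strictly positive combination of which is zero. Let the law of the next step be strictly positive and depend on the last step and on the signs of $c_1\cdot S_n,\dots,c_k\cdot S_n$, for arbitrary real vectors $c_i$. The positive combination can be taken rational, and it then lies in every $V_i$. So Theorem \ref{thm:main} gives a sample path LDP for $S_n$, without any rationality condition on the cones.
\end{enumerate}
\end{example}

\begin{remark}
Theorem \ref{thm:main} also holds if $G$ is a uniform limit of kernels $G_j$ that satisfy Assumption \ref{as} with the same $A$ and $\delta$. Indeed, $n$-step probabilities under $G$ and $G_j$ differ by a factor of at most $e^{n\eps_j}$, where $\eps_j\to0$. The local costs therefore differ by at most $\eps_j$, and Theorems \ref{thm:upper} and \ref{thm:lower} pass to the limit. In particular, the LDP holds for every two-colour urn function of bounded variation that is bounded away from $0$ and $1$ and continuous at the endpoints, even if its jumps are dense.
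\end{remark}

\subsection{Organization}
Section \ref{sec:lattice} contains the lattice estimates and the basic properties of $\ell$. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. Section \ref{sec:counter}, which can be read independently, proves Theorem \ref{thm:counter}.

\section{Lattice Estimates and the Local Cost}\label{sec:lattice}

For each $x$ fix a state $(o(x),x)$. The count of a closed walk is a sum of the $g_j$, so the counts of two walks with the same endpoints differ by an element of $\Lambda$. Hence every state $(z,x)$ has $z\in o(x)+\Lambda$. We record three elementary facts.
\begin{enumerate}[(F1)]
\item The count of any walk is within distance $d$ of $C$. To see this, erase its cycles.
\item For $v\in\clp_A$ and $T\in\NN$, every vertex starts a walk of length $T$ whose count is within a constant of $Tv$. Write $v=\sum t_jg_j$ with $t_j\ge 0$, insert $\lfloor Tt_j\rfloor$ copies of the $j$th cycle into a fixed walk through all vertices, and adjust the length. In particular, every point of $C$ is within a constant of a position.
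\item There is $c_0$ such that every position $z$ with $a_i\cdot z=0$ has $\dist(z,V_i)\le c_0$. This is because two such positions in the same coset $o(x)+\Lambda$ differ by an element of $H_i\cap\Lambda$.
\end{enumerate}

For $p\in E$ let $\dep(p)=\dist(p,E\setminus C)$. This \emph{depth} is $1$-Lipschitz, at most $\|p\|$, and positive exactly on $C^\circ$. On $C$ it is concave and positively homogeneous. The next lemma is a form of the standard fact that a finitely generated semigroup contains all the points of its lattice that lie deep in its cone.

\begin{lemma}\label{lem:connect}
There is $c_1$ with the following property. Let $z\in o(x)+\Lambda$ and $z'\in o(x')+\Lambda$, and suppose that $\|z'-z-p\|+c_1\le\dep(p)$ for some $p\in C$. Then some walk from $x$ to $x'$ has count $z'-z$.
\end{lemma}

\begin{proof}
The set $\Lambda\cap\{\sum t_jg_j:0\le t_j\le1\}$ is finite. Choose $n_0\in\NN$ such that each of its elements is an integer combination of the $g_j$ with coefficients at least $-n_0$. Fix a walk from $x$ to $x'$ through all vertices, and let $y$ be its count. Put $y'=y+n_0\sum g_j$, and take $c_1>\|y'\|$ for all $x,x'$.

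The vector $z'-z-y'$ lies in $\Lambda$ and is at distance less than $\dep(p)$ from $p$. It therefore equals $\sum t_jg_j$ with $t_j\ge0$. Splitting each $t_j$ into its integer and fractional parts shows that $z'-z-y$ is a nonnegative integer combination of the $g_j$. Insert the corresponding cycles into the fixed walk.
\end{proof}

Write $\bar R(q\|p)=\|q\|R(\hat q\|p)$ for $q\in\RR^d_+\setminus\{0\}$, and $\bar R(0\|p)=0$. Parts (b) and (c) of the next lemma are not needed for the LDP. The formula in (c) is that of Dupuis and Ellis \cite{DE92}. Together with (b), it makes \eqref{eq:I} explicit for urns with a single threshold.

\begin{lemma}\label{lem:ell}
\begin{enumerate}[(a)]
\item The function $\ell$ is lower semicontinuous, and $0\le\ell\le\lambda$.
\item If $G$ is continuous at $m$, then $\ell(m,v)=I_{G(m)}(v)$.
\item Let $A\equiv1$ and $G(m')(x,\cdot)=K(m')$. Let $a$ be one of the $a_i$, with $a\cdot m=a\cdot v=0$. Suppose that $K(m')\to K^+$ as $m'\to m$ in $\{a\cdot m'\ge0\}$, and $K(m')\to K^-$ as $m'\to m$ in $\{a\cdot m'<0\}$. Then
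\[
\ell(m,v)=\min\{\bar R(q\|K^+)+\bar R(v-q\|K^-):\ 0\le q\le v,\ a\cdot q\le0\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bound follows from (F2). If $m',v'$ are within $\eps/2$ of $m,v$, then every $(\eps/2,T)$-admissible pair for $(m',v')$ is $(\eps,T)$-admissible for $(m,v)$. Hence $\ell(m',v')\ge\ell_\eps(m,v)$, which gives lower semicontinuity.

(b) Replacing $G$ by the constant $G(m)$ changes $\ell_\eps(m,v)$ by an amount that vanishes with $\eps$. Only polynomially many states can be reached in $T$ steps, so the claim is the Donsker--Varadhan theorem.

(c) As in (b), we may replace $K$ by $K^\pm$ on the two sides. Let $n^\pm$ be the counts of the draws made from the two sides between the states of an admissible pair. Since $1_{\{u\ge0\}}$ is a subgradient of $u\mapsto u^+$,
\[
a\cdot n^+\le(a\cdot z')^+-(a\cdot z)^+\le\eps T.
\]
Read the draws from two independent i.i.d.\ sequences, one for each side. The method of types bounds the probability of a given $(n^+,n^-)$ by $\exp(-\bar R(n^+\|K^+)-\bar R(n^-\|K^-))$. By compactness, $\ell(m,v)$ is at least the stated minimum.

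Conversely, fix a feasible $q$ and start within a constant of a distant point on the ray through $m$. If $a\cdot q<0$, use the normalizations of $q$ and $v-q$ as the laws on the two sides. Both drifts point toward the hyperplane, so the final distance from it is $o(T)$ in probability. The law of large numbers then forces $(n^+,n^-)/T\to(q,v-q)$. If $a\cdot q=0$, use these laws in turn, for fractions $\|q\|$ and $\|v-q\|$ of the time. Precede each by $O(T^{2/3})$ forced draws that bring the walk to distance of order $T^{2/3}$ on the proper side. This is possible because $a$ has entries of both signs, by Assumption \ref{as}(c). The same limit results. In both cases the log-likelihood ratio divided by $T$ converges in probability to $\bar R(q\|K^+)+\bar R(v-q\|K^-)$, and a change of measure gives the reverse inequality.
\end{proof}

\subsection{Recurrence of Sign Patterns}
For $m\in\clp_A$ let $\cli(m)=\{i:a_i\cdot m=0\}$. Let $Z(m)$ be the set of positions $z$ such that $a_i\cdot z\ne0$ for every $i$ with $m\notin V_i$. The point of the following lemma is that $\rho$ does not depend on $b$.

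\begin{lemma}\label{lem:pattern}
Fix $m\in\clp_A$ and $\theta\in(0,1]$. There is $\rho<\infty$ such that for each $b\in\NN$ one can find $\theta'\in(0,\theta)$ with the following property. For every $B\subset Z(m)$ of diameter at most $b$ and every $Y\in F(m)$, there is $W\in\Lambda$ with $\|W-Y\|\le\rho$ and
\begin{equation}\label{eq:signs}
\sigma_i(z+W)=\sigma_i(z)\quad\text{whenever } i\in\cli(m),\ z\in B,\ |a_i\cdot z|\notin[\theta',\theta).
\end{equation}
\end{lemma}

\begin{proof}
Write $F=F(m)$ and $\cli=\cli(m)$. We will take $W=W_1+W_2$. The vector $W_1$ pushes the points of $B$ that nearly touch a hyperplane away from it, and $W_2$ moves along $F$ by an almost period.

\emph{Choice of $\rho$.} A \emph{type} is a triple $(\clj,\clj',s)$ with $\clj'\subset\clj\subset\cli$ and $s\in\{-1,0,1\}^{\clj'}$. Call it \emph{realizable} if some $W_1\in\Lambda$ satisfies
\[
|a_i\cdot W_1|<\theta/2\quad(i\in\clj),\qquad \sigma_i(W_1)=s_i\quad(i\in\clj').
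\]
There are finitely many types. Fix one witness $W_1$ for each realizable type, and let $\rho_1$ be the largest of their norms. Choose $\beta\in(0,\theta/2)$ smaller than all nonzero values $|a_i\cdot W_1|$ taken by these witnesses. Take it also so small that an integer point within $\beta$ of some $V_i$ belongs to $V_i$. This is possible because $V_i$ is cut out by integer linear forms.

The image of $F$ in the compact torus $E/\Lambda$ is totally bounded. So there are $Y_1,\dots,Y_r\in F$ such that each $Y\in F$ satisfies $\|Y-Y_j-W_2\|<\beta$ for some $j$ and some $W_2\in\Lambda$. For this $W_2$,
\begin{equation}\label{eq:bohr}
\dist(W_2,F)<\beta,\qquad \|W_2-Y\|\le\rho_2:=\beta+\max_j\|Y_j\|.
\end{equation}
Set $\rho=\rho_1+\rho_2$.

\emph{Choice of $\theta'$.} Given $b$, consider only those $\theta'<\theta$ for which $2\theta'$ is below every nonzero value of $|a_i\cdot y|$ with $y\in\ZZ^d$ and $\|y\|\le b$. To a set $B$ as in the statement attach
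\[
\clj=\{i\in\cli:\min_{z\in B}|a_i\cdot z|\le\rho_1+1\},\qquad \clj'=\{i\in\cli:\min_{z\in B}|a_i\cdot z|<\theta'\}.
\]
For $i\in\clj'$, all $z\in B$ with $|a_i\cdot z|<\theta'$ have the same value of $a_i\cdot z$. Let $s_i$ be its sign. This defines the type of $B$. We claim that if $\theta'$ is small enough, the type of every $B$ is realizable.

Suppose not. Then one unrealizable type $(\clj,\clj',s)$ occurs for sets $B_q$ along a sequence $\theta'_q\to0$. Pick $z_q\in B_q$. After passing to a subsequence, we may assume that:
\begin{itemize}
\item all $z_q$ lie in one coset of $\Lambda$;
\item for each $i\in\clj$, the bounded sequence $a_i\cdot z_q$ converges;
\item for each $i\in\clj'$ there is an integer vector $y_i$, independent of $q$, such that $t_{i,q}=a_i\cdot(z_q+y_i)$ has sign $s_i$ and $|t_{i,q}|<\theta'_q$.
\end{itemize}
Consider $z_q-z_{q'}\in\Lambda$. For large $q$ and all $q'>q$, we have $|a_i\cdot(z_q-z_{q'})|<\theta/2$ for $i\in\clj$. Fix such a $q$. For $i\in\clj'$ we have $a_i\cdot(z_q-z_{q'})=t_{i,q}-t_{i,q'}$, which has sign $s_i$ once $q'$ is large. So the type is realizable, a contradiction.

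\emph{Verification.} Given $B$ and $Y$, let $W_1$ be the witness for the type of $B$, take $W_2$ from \eqref{eq:bohr}, and put $W=W_1+W_2$. Then $\|W-Y\|\le\rho$. Let $i\in\cli$ and $z\in B$. Since $a_i$ vanishes on $F$, we have $|a_i\cdot W_2|<\beta$. There are four cases.
\begin{itemize}
\item If $i\notin\clj$, then $|a_i\cdot W|<\rho_1+1<|a_i\cdot z|$.
\item If $i\in\clj$ and $|a_i\cdot z|\ge\theta$, then $|a_i\cdot W|<\theta\le|a_i\cdot z|$.
\item If $0<|a_i\cdot z|<\theta'$, then $a_i\cdot W_1$ has the sign of $a_i\cdot z$ and modulus greater than $\beta$. So $a_i\cdot W$ has that sign too.
\item If $a_i\cdot z=0$, then $s_i=0$ and $a_i\cdot W_1=0$. Also $m\in V_i$, because $z\in Z(m)$. Thus $F\subset V_i$, so $W_2\in V_i$ and $a_i\cdot W_2=0$.
\end{itemize}
In each case \eqref{eq:signs} holds.
\end{proof}

\section{Large Deviation Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
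For every $\phi\in\clk$,
\[
\lim_{r\downarrow0}\limsup_{n\to\infty}n^{-1}\log P(\|\phi^n-\phi\|_\infty<r)\le-J(\phi).
\]
\end{theorem}

\begin{proof}
If $J(\phi)=\infty$, then $\phi(t')-\phi(t)\notin C$ for some $t<t'$. By (F1), the probability is zero for small $r$ and large $n$.

Otherwise let $f(t)=\ell(\phi(t)/t,\dot\phi(t))$ and fix $\gamma>0$. Almost every $t\in(0,1)$ is both a point of differentiability of $\phi$ and a Lebesgue point of $f$. For such $t$, choose $\eps=\eps(t)$ with $\ell_\eps(\phi(t)/t,\dot\phi(t))>f(t)-\gamma$. All small $h>0$ satisfy
\[
h\le\eps t/2,\qquad\|\phi(t+h)-\phi(t)-h\dot\phi(t)\|\le\eps h/2,\qquad\int_t^{t+h}f\le h(f(t)+\gamma).
\]
Vitali's covering theorem gives finitely many disjoint intervals $[t_i,t_i+h_i]\subset(0,1)$ of this kind, with total length at least $1-\gamma$.

Put $T_i=\lfloor nh_i\rfloor$, and take $r$ small and then $n$ large. On the event $\|\phi^n-\phi\|_\infty<r$, the states at times $\lfloor nt_i\rfloor$ and $\lfloor nt_i\rfloor+T_i$ are $(\eps(t_i),T_i)$-admissible for $(\phi(t_i)/t_i,\dot\phi(t_i))$, for every $i$. Given the past up to time $\lfloor nt_i\rfloor$, the $i$th of these events has probability at most $d(T_i+1)^d\exp(-T_i(f(t_i)-\gamma))$. By the Markov property, the upper limit in the theorem is at most
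\[
-\sum_ih_i(f(t_i)-\gamma)\le-J(\phi)+(2+\lambda)\gamma.
\]
Now let $\gamma\to0$.
\end{proof}

\section{Large Deviation Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $\phi\in\clk$ and $r>0$,
\[
\liminf_{n\to\infty}n^{-1}\log P(\|\phi^n-\phi\|_\infty<r)\ge-J(\phi).
\]
\end{theorem}

The proof is given in Section \ref{sec:glue}. Definition \eqref{eq:ell} supplies cheap transitions only at certain places and along certain scales. The following proposition makes them available at every large scale. Counts can only increase, so corrections need some extra room, and this is provided by the vector $w$. Put
\[
e(\gamma)=\omega(3\gamma)+3\gamma(1+\lambda).
\]

\begin{proposition}\label{prop:local}
Let $\gamma\in(0,1)$ and $m\in\clp_A$. Let $v\in\clp_A$, $w\in C^\circ$ and $\zeta\in C\setminus\{0\}$ all belong to $F(m)$, and suppose that
\[
\|w\|\le\gamma,\qquad\|\hat\zeta-m\|\le\gamma,\qquad\sigma(\zeta)=\sigma(m).
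\]
Then there is $h_0>0$ for which the following holds. Let $0<h\le h_0$ and $\|\zeta'-\zeta-h(v+w)\|\le h\dep(w)/8$. Let $\xi_n,\xi_n'$ be states whose positions satisfy $z_n/n\to\zeta$ and $z'_n/n\to\zeta'$. Then
\[
\liminf_{n\to\infty}n^{-1}\log\Pi(\xi_n,\xi_n')\ge-h\,[\ell(m,v)+e(\gamma)].
\]
\end{proposition}

The next two subsections prove the proposition. In them we write $\ell=\ell(m,v)$ and $\kappa=\dep(w)\in(0,\gamma]$.

\subsection{Preliminary Estimates}
None of the choices in this subsection depends on $n$.

\subsubsection{Step 1: Localization}
Choose $h_0$ so that every $y\in\RR^d_+$ with $\|y-\zeta\|\le4h_0$ is nonzero and satisfies
\begin{equation}\label{eq:new}
\|\hat y-m\|\le2\gamma,\qquad\sigma_i(y)=\sigma_i(m)\quad(i\notin\cli(m)).
\end{equation}
Choose $0<\eps\le\min(\gamma/3,\kappa/8)$ so that $\|\hat y-m\|\le3\eps$ implies
\begin{equation}\label{eq:old}
\sigma_i(y)=\sigma_i(m)\quad(i\notin\cli(m)),\qquad\dist(\hat y,V_i)\ge\eps\quad\text{whenever }m\notin V_i.
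\end{equation}

\subsubsection{Step 2: Disjoint Windows}
Fix an integer $j_0>k/\gamma$ and let $\theta_1=1$. For $j=1,\dots,j_0$ proceed as follows. Let $\rho^{(j)}$ be the constant that Lemma \ref{lem:pattern} gives for $\theta_j$. Choose $b_j\in\NN$ with
\begin{equation}\label{eq:b}
2\rho^{(j)}+c_1\le\kappa b_j/4,\qquad 2\log(2\rho^{(j)}+1)\le\gamma b_j.
\end{equation}
Let $\theta_{j+1}<\theta_j$ be the number $\theta'$ that the lemma gives for $b_j$. The windows $[\theta_{j+1},\theta_j)$ are disjoint.

\subsubsection{Step 3: A Near-Optimal Family of Walks}
Since $\ell_\eps(m,v)\le\ell$, there are arbitrarily large $T$ for which some $(\eps,T)$-admissible pair $\xi=(z,x)$, $\xi'=(z',x')$ has $\Pi(\xi,\xi')\ge e^{-T(\ell+\gamma)}$. Fix one such pair with
\[
T>c_0,\qquad T\ge2\max_jb_j,\qquad \log j_0\le\gamma T.
\]
Every position $y$ on a walk from $\xi$ to $\xi'$ has $\|\hat y-m\|\le3\eps$ and $\|y\|\ge T/\eps$. By \eqref{eq:old} and (F3), it lies in $Z(m)$.

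Call a step \emph{$j$-exceptional} if it is taken from a position $y$ with $|a_i\cdot y|\in[\theta_{j+1},\theta_j)$ for some $i$. A step is $j$-exceptional for at most $k$ values of $j$. So each walk from $\xi$ to $\xi'$ has at most $\gamma T$ $j$-exceptional steps for some $j\le j_0$. It follows that there are a single $j$ and a family $\Gamma$ of walks from $\xi$ to $\xi'$, each with at most $\gamma T$ $j$-exceptional steps, such that
\begin{equation}\label{eq:Gamma}
\sum_{\pi\in\Gamma}P_\xi(\pi)\ge j_0^{-1}\Pi(\xi,\xi')\ge e^{-T(\ell+2\gamma)}.
\end{equation}
Here $P_\xi(\pi)$ is the probability of following $\pi$ from $\xi$. From now on we write $\theta,\theta',\rho,b$ for $\theta_j,\theta_{j+1},\rho^{(j)},b_j$, and we say ``exceptional'' for ``$j$-exceptional''.

\subsection{Constructing the Walks}

\begin{construction}\label{con}
Let $q_n=\lfloor nh/T\rfloor$ and $r_0=\lceil T/b\rceil$. Take any $\pi_0,\dots,\pi_{q_n-1}\in\Gamma$.
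\begin{enumerate}[(i)]
\item Cut each $\pi_q$ into blocks $(q,l)$, $0\le l<r_0$, of $b$ steps each. The last block may be shorter.
\item Apply Lemma \ref{lem:pattern} to the positions of block $(q,l)$ and to the point
\[
Y_{q,l}=n(\zeta+hw/4)+qT(v+w/2)+lb\,w/4\ \in F(m).
\]
Translate the block by the resulting vector $W_{q,l}\in\Lambda$, keeping its sequence of vertices.
\item Use Lemma \ref{lem:connect} to join $\xi_n$, the translated blocks in lexicographic order, and $\xi_n'$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:join}
For all large $n$, and every choice of the $\pi_q$, the joins in (iii) exist. The resulting walk has length at most $3nh$, and the joins have total length at most $2\gamma nh$.
\end{lemma}

\begin{proof}
Translations by $\Lambda$ preserve the coset condition of Lemma \ref{lem:connect}. It remains to check the depth condition for four kinds of gap.
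\begin{itemize}
\item Between two blocks of the same $\pi_q$, the gap is $W_{q,l+1}-W_{q,l}$. It is within $2\rho$ of $bw/4$, whose depth is $\kappa b/4\ge2\rho+c_1$.
\item Between $\pi_q$ and $\pi_{q+1}$, the gap is $z+W_{q+1,0}-z'-W_{q,r_0-1}$. It is within $\eps T+2\rho$ of $(T/2-(r_0-1)b/4)w$, whose depth is at least $\kappa T/4$. This suffices, because $\eps T\le\kappa T/8$ and $2\rho+c_1\le\kappa b/4\le\kappa T/8$.
\item The first gap is within $o(n)$ of $nhw/4$, whose depth is $nh\kappa/4$.
\item The last gap is within $nh\kappa/8+o(n)$ of $nhw/4$, since $Y_{q_n-1,r_0-1}=n(\zeta+hv+3hw/4)+O(1)$.
\end{itemize}
The error terms are uniform in the $\pi_q$. The length of the walk is $\|z_n'\|-\|z_n\|\le nh(1+9\gamma/8)+o(n)$, and the blocks account for $q_nT\ge nh-T$ of its steps. This gives both length bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For large $n$, all positions of the constructed walk are within $4nh$ of $n\zeta$, so they satisfy \eqref{eq:new}. Consider a step of $\pi_q$ that is not exceptional. By \eqref{eq:signs}, \eqref{eq:new} and \eqref{eq:old}, its original and translated starting positions have the same value of $\sigma$. Their normalizations differ by at most $3\gamma$. The translated step therefore has at least $e^{-\omega(3\gamma)}$ times the probability of the original one. Exceptional steps and steps of the joins have probability at least $\delta$. So the constructed walk has probability at least
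\[
\delta^{3\gamma nh}\,e^{-\omega(3\gamma)nh}\prod_qP_\xi(\pi_q).
\]

The tuple $(\pi_q)$ can be read off from the constructed walk and the starting times of its blocks. Block $(q,l)$ starts at time $\|z\|+lb+\sum_yW_{q,l}(y)$. This is an integer within $\rho$ of a number that does not depend on the tuple. By \eqref{eq:b} and $r_0\le2T/b$, each walk thus arises from at most $(2\rho+1)^{q_nr_0}\le e^{\gamma nh}$ tuples. Summing over all tuples and using \eqref{eq:Gamma}, we get
\[
\Pi(\xi_n,\xi_n')\ge\exp\big(-nh\,[\ell+3\gamma+3\gamma\lambda+\omega(3\gamma)]\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:glue}
We first build a vector field that points into $C^\circ$ and is tangent to every interface. This is the only use of Assumption \ref{as}(c) in the proof of the LDP.

\begin{lemma}\label{lem:field}
There are constants $c,c'>0$ and a $c'$-Lipschitz map $\Phi:C\to C$, with $\Phi(0)=0$, such that for all $z\in C$ and all $i$,
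\[
\Phi(z)\in F(z),\qquad\dep(\Phi(z))\ge c\|z\|,\qquad|a_i\cdot\Phi(z)|\le c'|a_i\cdot z|.
\]
\end{lemma}

\begin{proof}
For $m\in\clp_A$ choose $p_m\in F(m)\cap C^\circ$. Choose also an open ball around $m$ whose closure misses every member of $\clh$ not containing $m$. Let $\{\chi_j\}$ be a Lipschitz partition of unity on $\clp_A$, subordinate to finitely many of these balls, with centres $m_j$. Put
\[
\Phi(z)=\|z\|\sum_j\chi_j(\hat z)\,p_{m_j}.
\]
This map is Lipschitz. If $\chi_j(\hat z)>0$, then every member of $\clh$ that contains $z$ also contains $m_j$, so $p_{m_j}\in F(z)$. The bound on the depth follows from concavity. Finally, only indices $j$ with $a_i\cdot m_j\ne0$ contribute to $a_i\cdot\Phi(z)$, and for those $|a_i\cdot\hat z|$ is bounded away from zero on the support of $\chi_j$.
\end{proof}

We may assume that $J(\phi)<\infty$. Fix $\gamma\in(0,1)$ with $4\gamma<r$. Write $m(t)=\phi(t)/t$ and $f(t)=\ell(m(t),\dot\phi(t))$. Take an integer $q>c'/c$ and a number $\nu>0$ with $\nu(q+1)c'\le\gamma/2$. Set
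\[
\psi(t)=\phi(t)+\nu t^q\Phi(\phi(t)),\qquad w(t)=\dot\psi(t)-\dot\phi(t)=\nu t^q\big[q\,\Phi(\phi(t))/t+(\Phi\circ\phi)'(t)\big].
\]
For a.e.\ $t$ we have $\|w(t)\|\le\gamma/2$ and $\dep(w(t))\ge\nu t^q(qc-c')>0$. Consequently
\begin{equation}\label{eq:incr}
\psi(t')-\psi(t)\in C^\circ\quad\text{whenever }t<t'.
\end{equation}
Also $\|\psi(t)-\phi(t)\|\le\gamma t/2$ and $\nu c'<1$. So by Lemma \ref{lem:field}, for $t>0$,
\[
\psi(t)\in F(m(t)),\qquad\sigma(\psi(t))=\sigma(m(t)),\qquad\|\hat\psi(t)-m(t)\|\le\gamma.
\]
For $V\in\clh$, both $\phi$ and $\psi$ take values in $V$ on the set $\{t:\phi(t)\in V\}$. Their derivatives therefore lie in $V$ at almost every point of that set. Hence $\dot\phi(t)$ and $w(t)$ lie in $F(m(t))$ for a.e.\ $t$.

It follows that for a.e.\ $t$ and all small $h>0$, Proposition \ref{prop:local} applies with
\[
(m,v,w,\zeta,\zeta')=\big(m(t),\dot\phi(t),w(t),\psi(t),\psi(t+h)\big).
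\]
We may require in addition that $h\le\gamma$ and $hf(t)\le\int_t^{t+h}f+\gamma h$. Vitali's theorem gives finitely many disjoint intervals $[t,t+h]\subset(0,1)$ of this kind, with total length at least $1-\gamma$. Let $0=t_0<\dots<t_{i_0}=1$ be the partition formed by their endpoints. Its mesh is at most $\gamma$.

By (F2), choose states $\xi_n^i$ whose positions divided by $n$ tend to $\psi(t_i)$, with $\xi^0_n$ the initial state. Let $\Omega_n$ be the event that the chain visits all of them in order, so that $P(\Omega_n)=\prod_i\Pi(\xi^i_n,\xi^{i+1}_n)$. On the Vitali intervals we use Proposition \ref{prop:local}. On the remaining intervals, \eqref{eq:incr} and Lemma \ref{lem:connect} provide connecting walks, of total length at most $2\gamma n+o(n)$. Therefore
\[
\liminf_{n\to\infty}n^{-1}\log P(\Omega_n)\ge-J(\phi)-\gamma-e(\gamma)-2\gamma\lambda.
\]

The state $\xi^i_n$ is visited at time $n\|\psi(t_i)\|+o(n)$, which is within $n\gamma/2+o(n)$ of $nt_i$. Hence on $\Omega_n$ we have $\|\phi^n(t_i)-\phi(t_i)\|\le\gamma+o(1)$ for all $i$. Both paths are $1$-Lipschitz, so $\|\phi^n-\phi\|_\infty\le3\gamma+o(1)<r$ for large $n$. Letting $\gamma\to0$ completes the proof. \qed

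\section{Failure of the LDP for Curved Interfaces}\label{sec:counter}

We now prove Theorem \ref{thm:counter}. The notation introduced here is local to this section. Let $b=10^{-3}$ and $\delta=\frac12(2e)^{-200}$. For $z\in\RR^3_+\setminus\{0\}$ put
\[
t=\|z\|,\qquad\alpha=z_1-z_3,\qquad\beta=z_2-z_3,
\]
\[
u=\alpha-\sqrt2\,\beta,\qquad f=\frac{b\beta^2}{t},\qquad g=\frac{3b^2\beta^3}{10\,t^2}.
\]
These functions are homogeneous of degree one, and $g\le0.3\,bf\le f$. If all coordinates of $\hat z$ exceed $1/4$, define the \emph{preferred colour} at $z$ to be
\[
1\ \text{ if }0<u<g,\qquad 2\ \text{ if }u>f,\qquad 3\ \text{ otherwise}.
\]
At all other points the preferred colour is $3$. Let $K(\hat z)$ give probability $1-2\delta$ to the preferred colour and $\delta$ to each of the other two. Near the barycentre $m^*=(\frac13,\frac13,\frac13)$, the interfaces are a line, a parabola and a cubic, all tangent at $m^*$.

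Draws of the colours $1,2,3$ change $(\alpha,\beta)$ by $(1,0)$, $(0,1)$, $(-1,-1)$ respectively. They change $u$ by $1$, $-\sqrt2$, $\sqrt2-1$. Since $|\beta|\le t$, any draw changes $f$ by at most $3b$.

The positive integer solutions of Pell's equation $\alpha^2-2\beta^2=1$ are given by $\alpha_j+\sqrt2\beta_j=(3+2\sqrt2)^j$, $j\ge1$. Put $\tau_j=b\beta_j^2$, so that $\tau_{j+1}/\tau_j\to(3+2\sqrt2)^2>33$. The first lemma shows that, shortly before each time $\tau_j$, the urn can remain near $m^*$ at almost no cost.

\begin{lemma}\label{lem:trap}
For large $j$ and $\tau_j/1.3\le t\le\tau_j/1.1$, the preferred draws move $(\alpha,\beta)$ around the cycle
\[
(\alpha_j,\beta_j)\to(\alpha_j+1,\beta_j)\to(\alpha_j,\beta_j-1)\to(\alpha_j,\beta_j).
\]
\end{lemma}

\begin{proof}
At all three points $\alpha,\beta=O(\sqrt t)$, so $\hat z$ is close to $m^*$. At the first point $f\ge1.1$, and
\[
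0<u=\frac1{\alpha_j+\sqrt2\beta_j}<\frac1{2\sqrt2\,\beta_j}<\frac{0.3f^2}{\beta_j}=g,
\]
so colour $1$ is preferred. At the second point $g<1<u<1.1\le f$, so colour $3$ is preferred. At the third point $u>\sqrt2>1.3\ge f$, so colour $2$ is preferred.
\end{proof}

The second lemma shows that no such mechanism is available between these windows.

\begin{lemma}\label{lem:gap}
Let $n_j=\lfloor2\tau_{j+1}/3\rfloor$. For large $j$,
\[
P(\|L^{n_j}-m^*\|<1/30)\le e^{-n_j}.
\]
\end{lemma}

\begin{proof}
Write $n=n_j$, and consider the draws made at times $1\le t<n$. Let $D$ be the number of draws that are not preferred. Let $B_1$ and $B_2$ count the preferred draws of colour $1$ made when $f<3/2$ and when $f\ge3/2$, respectively.

At a draw counted by $B_1$ we have $0<u<g$, so $\alpha,\beta>0$ and
\[
0<\alpha^2-2\beta^2=u(u+2\sqrt2\beta)<g^2+0.6\sqrt2\,f^2<0.85f^2<2.
\]
Hence $\alpha^2-2\beta^2=1$ and $f>1$. Thus $2\tau_i/3<t<\tau_i$ for some $i$, and $t<n$ forces $i\le j$. This gives $B_1\le\tau_j\le n/20$ for large $j$.

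To bound $B_2$, consider
\[
\Psi=\min\big(u^+,(f-\sqrt2)^+\big)\in[0,bt].
\]
At each draw, first update $u$ and then update $f$. The second update lowers $\Psi$ by at most $3b$. The effect of the first is as follows.
\begin{itemize}
\item Colours $1$ and $3$ increase $u$, so they do not lower $\Psi$.
\item A preferred draw of colour $2$ leaves $u>f-\sqrt2$, so it does not change $\Psi$.
\item Any other draw of colour $2$ lowers $\Psi$ by at most $\sqrt2$.
\item A draw counted by $B_2$ raises $\Psi$ by at least $\min(1,f-\sqrt2-g)\ge1/20$.
\end{itemize}
Summing over the draws gives $B_2/20-\sqrt2D-3bn\le bn$. Hence $B_2\le29D+0.08n$.

If $\|L^n-m^*\|<1/30$, then
\[
0.3n\le nL^n(1)\le1+D+B_1+B_2\le1+30D+0.13n,
\]
so $D\ge n/200$ for large $j$. Each draw fails to be preferred with conditional probability $2\delta$. Therefore
\[
P(D\ge n/200)\le2^n(2\delta)^{n/200}=e^{-n}.\qedhere
\]
\end{proof}

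\begin{proof}[Proof of Theorem \ref{thm:counter}]
Suppose that the LDP holds with some rate function $\tilde I$. Lemma \ref{lem:gap} and the lower bound for open sets give $\tilde I(m^*)\ge1$.

Let $\tilde I_\eps$ be the infimum of $\tilde I$ over the closed ball of radius $\eps$ around $m^*$. By lower semicontinuity, $\tilde I_\eps\to\tilde I(m^*)$ as $\eps\to0$. This ball has probability at least $\delta^n$ for large $n$, so $\tilde I(m^*)\le\log(1/\delta)<\infty$.

Fix $\eps<1/100$, and let $s=\lceil\tau_j/1.3\rceil$ and $s'=\lfloor\tau_j/1.1\rfloor$ with $j$ large. Suppose that $\|L^s-m^*\|<\eps$. Then $|\alpha|,|\beta|\le\eps s$ at time $s$, and also $\alpha_j,\beta_j\le\eps s$. Draw colour $3$ exactly $\lceil2\eps s\rceil$ times, and then draw colours $1$ and $2$ until $(\alpha,\beta)=(\alpha_j,\beta_j)$. This takes at most $11\eps s<s'-s$ draws. By Lemma \ref{lem:trap}, preferred draws then keep the urn on the cycle until time $s'$. Hence
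\[
P(\|L^{s'}-m^*\|\le\eps)\ge P(\|L^s-m^*\|<\eps)\,\delta^{11\eps s}(1-2\delta)^{s'-s}.
\]
Take logarithms, divide by $s$ and let $j\to\infty$. Since $s'/s\to13/11$, the two large deviation bounds give
\[
-\tfrac{13}{11}\tilde I_\eps\ge-\tilde I(m^*)+11\eps\log\delta+\tfrac2{11}\log(1-2\delta).
\]
Letting $\eps\to0$ yields $\tilde I(m^*)\le-\log(1-2\delta)<1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} A. Budhiraja and F. Coghi, Jump processes with self-interactions: large deviation asymptotics, arXiv:2510.14659.
\bibitem{BW} A. Budhiraja and A. Waterbury, Empirical measure large deviations for reinforced chains on finite spaces, \emph{Systems Control Lett.} 169 (2022), 105379.
\bibitem{BWZ} A. Budhiraja, A. Waterbury and P. Zoubouloglou, Large deviations for empirical measures of self-interacting Markov chains, \emph{Stochastic Process. Appl.} 186 (2025), 104640.
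\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.
\bibitem{DEK} G. Dosi, Y. Ermoliev and Y. Kaniovski, Generalized urn schemes and technological dynamics, \emph{J. Math. Econom.} 23 (1994), 1--19.
\bibitem{DE92} P. Dupuis and R. S. Ellis, Large deviations for Markov processes with discontinuous statistics, II: random walks, \emph{Probab. Theory Related Fields} 91 (1992), 153--194.
\bibitem{DE95} P. Dupuis and R. S. Ellis, The large deviation principle for a general class of queueing systems, I, \emph{Trans. Amer. Math. Soc.} 347 (1995), 2689--2751.
\bibitem{DEW} P. Dupuis, R. S. Ellis and A. Weiss, Large deviations for Markov processes with discontinuous statistics, I: general upper bounds, \emph{Ann. Probab.} 19 (1991), 1280--1297.
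\bibitem{DLW} P. Dupuis, K. Leder and H. Wang, On the large deviations properties of the weighted-serve-the-longest-queue policy, in \emph{In and Out of Equilibrium 2}, Birkh\"auser, 2008.
\bibitem{Fa} J.-L. Fatras, Large deviations and convexity transition for the multidimensional elephant random walk, arXiv:2611.24132.
\bibitem{F1} S. Franchini, Large deviations for generalized Polya urns with arbitrary urn function, \emph{Stochastic Process. Appl.} 127 (2017), 3372--3411.
\bibitem{F2} S. Franchini, Large deviations for generalized P\'olya urns with nonbinary increments, arXiv:2506.22234.
\bibitem{HLS} B. M. Hill, D. Lane and W. Sudderth, A strong law for some generalized urn processes, \emph{Ann. Probab.} 8 (1980), 214--226.
\bibitem{HLX} X. Huang, Y. Liu and K. Xiang, Large deviation principle for empirical measures of once-reinforced random walks on finite graphs, arXiv:2206.12801.
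\bibitem{IR} I. Ignatiouk-Robert, Large deviations for processes with discontinuous statistics, \emph{Ann. Probab.} 33 (2005), 1479--1508.
\bibitem{MPP} D. Marker, Y. Peterzil and A. Pillay, Additive reducts of real closed fields, \emph{J. Symbolic Logic} 57 (1992), 109--117.
\end{thebibliography}

\end{document}
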